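\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\st}{\operatorname{st}}

\title{The optimal exponent for ultrasparsifiers of sparse matrices\\ via compositions of random rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a sparse matrix of rank $d$ can be preconditioned by $d+d/k$ of its own rows, suitably reweighted. For incidence matrices of graphs the relative condition number can be made almost linear in $k$, whereas for general matrices the best known bound is $\mathcal{O}(k^2)$. We show that the exponent $2$ is optimal already for integer matrices with three nonzeros in each row and column: for every $k\le\sqrt d$ there is such a matrix for which the condition number is at least $k^{2-o(1)}$. We also construct such matrices, with at most $2d$ rows, in which every row basis has total stretch $d^{3/2-o(1)}$. Both bounds hold for Laplacians of weighted two-dimensional simplicial complexes. Our approach is to compose small random rotations along a tree. The resulting transform has a circuit of almost linear size, all of its leverage scores are bounded below, and none of its nearly square row submatrices is well conditioned.
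\end{abstract}

\section{Introduction}

In this work we determine how well a sparse matrix can be preconditioned by a subset of its rows when the subset is barely large enough to have full rank. Such preconditioners are known as \emph{ultrasparsifiers}. Together with low-stretch spanning trees, they drive the recursive nearly linear time solvers for graph Laplacians \cite{ST,KMP,JS}. It is therefore natural to ask whether they remain as effective for sparse matrices that do not come from graphs. We show that they do not, even when only one more nonzero is allowed in each row.

Let $A$ be a real matrix with $m$ rows and rank $d$. Nonnegative row weights $\mu\in\R^m$ have \emph{relative condition number} at most $\kappa$ if
\begin{equation}\label{eq:kappa}
\sum_{i}\mu_iy_i^2\;\le\;\|y\|^2\;\le\;\kappa\sum_i\mu_iy_i^2\qquad\text{for all }y\in\range(A).
\end{equation}
Equivalently, $B\preceq A^\top A\preceq\kappa B$ for the preconditioner $B=A^\top\operatorname{diag}(\mu)A$. We write $\kappa_k(A)$ for the infimum of $\kappa$ over all $\mu$ with at most $d+\lceil d/k\rceil$ nonzeros. A \emph{row basis} is a set $R$ of $d$ linearly independent rows, and its \emph{total stretch} is
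\[
\st(R)=\|AA_R^\dagger\|_F^2 .
\]
When $A$ is the weighted incidence matrix of a connected graph, the row bases are the spanning trees and $\st(R)$ is the usual total stretch.

For graphs we have $\kappa_k(A)\le k\cdot\operatorname{polylog}(d)$ \cite{KMST,KMP}, and some spanning tree has total stretch $\mathcal{O}(m\log d\log\log d)$ \cite{AN}. For general matrices much less is available. The theorem of Batson, Spielman and Srivastava \cite{BSS} states that, for any $\gamma>1$, there are weights with at most $\lceil\gamma d\rceil$ nonzeros and $\kappa\le(\sqrt\gamma+1)^2/(\sqrt\gamma-1)^2$. With $\gamma=1+1/k$ this gives
\begin{equation}\label{eq:bss}
\kappa_k(A)\le 34k^2 ;
\end{equation}
see also \cite{JS}. The difference between the exponents $1$ and $2$ matters. One level of a recursive Chebyshev solver makes about $\sqrt\kappa$ calls on a problem that is smaller by a factor of about $k$, so $2$ is the exponent at which the recursion stops saving work. To the best of our knowledge, it was open whether \eqref{eq:bss} can be improved by a power of $k$ for matrices with a bounded number of nonzeros per row.

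\subsection{Notation}
Matrices are denoted by capital letters and vectors by small letters. We write $[n]=\{1,\dots,n\}$, $e_i$ for the $i$-th standard basis vector, and $x_S$, $A_S$ for the entries of $x$ and the rows of $A$ indexed by $S$. The symbol $\|\cdot\|$ is the $2$-norm, $A^\dagger$ is the pseudoinverse, and $P_V$ is the orthogonal projector onto a subspace $V$. A Gaussian matrix has independent $\mathcal N(0,1)$ entries. Random orthogonal matrices and random subspaces are Haar distributed. The \emph{leverage score} of row $i$ of $A$ is
\[
\theta_i=\max\{y_i^2/\|y\|^2:\ 0\ne y\in\range(A)\}.
\]

\subsection{Contributions}
Our bounds are compared with earlier ones in Table \ref{tab:results}.

\subsubsection*{Ultrasparsifiers}
For all $k\ge2$ and $d\ge k^2$ we construct an integer matrix of rank $d$, with at most $2d$ rows and at most three nonzeros in each row and column, such that
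\[
\kappa_k(A)\ \ge\ k^2\exp\bigl(-\mathcal{O}(\sqrt{\log k})\bigr)
\]
(Theorem \ref{thm:main}). By \eqref{eq:bss}, the optimal exponent is exactly $2$. Taking $d=k^2$ shows that no bound of the form $k^{2-\epsilon}d^{o(1)}$ holds for these matrices.

\subsubsection*{Low-stretch bases}
Within the same class we construct matrices in which every row basis has total stretch $d^{3/2-o(1)}$ (Theorem \ref{thm:main}). Thus the average stretch of a row, which is polylogarithmic for graphs, can be as large as $d^{1/2-o(1)}$.

\subsubsection*{Simplicial complexes}
Both results carry over to the up-Laplacians of weighted two-dimensional simplicial complexes in which each edge lies in at most four triangles (Theorem \ref{thm:complex}).

\begin{table}[htb]
\centering
\caption{Worst-case bounds for matrices of rank $d$ with $m=\mathcal{O}(d)$ rows, where $k\le\sqrt d$. The last two lines are lower bounds and the others are upper bounds.}
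\label{tab:results}
\small
\begin{tabular}{lll}\hline
Class & $\kappa_k(A)$ & Best total stretch\\\hline
Graphs & $k\operatorname{polylog}(d)$ \cite{KMST,KMP} & $d\operatorname{polylog}(d)$ \cite{AN}\\
All matrices & $\mathcal{O}(k^2)$ \cite{BSS,JS} & $\mathcal{O}(d^2)$ \cite{GE,AB}\\\hline
Three nonzeros per row and column (Thm.~\ref{thm:main}) & $k^{2-o(1)}$ & $d^{3/2-o(1)}$\\
Two-dimensional complexes (Thm.~\ref{thm:complex}) & $k^{2-o(1)}$ & $d^{3/2-o(1)}$\\\hline
\end{tabular}
\end{table}

\subsubsection*{Compositions of rotations}
A dense random matrix is a natural source of badly conditioned submatrices. Writing an $n\times n$ dense matrix as a sparse system takes about $n^2$ equations, however, and this overhead destroys the bound. We use instead a tree of rotations, the largest of which has dimension $n^{1/2+o(1)}$. Each rotation is just large enough to withstand a union bound over all selections of the coordinates below it. For any such selection, the ill-conditioning is multiplied from one level to the next (Theorem \ref{thm:dense}).

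\section{Basic properties}

We begin by reducing both questions to finding vectors in $\range(A)$ that are small on the selected rows. The first lemma shows that reweighting cannot help much when the leverage scores are bounded below.

\begin{lemma}\label{lem:weights}
Suppose that $\theta_i\ge\theta>0$ for all $i$, and that $\mu$ satisfies \eqref{eq:kappa} and has support $R$. If $0\neq y\in\range(A)$ and $\|y_R\|\le\epsilon\|y\|$, then $\kappa\epsilon^2\ge\theta$.
\end{lemma}
\begin{proof}
The left inequality of \eqref{eq:kappa}, applied to a vector attaining $\theta_i$, gives $\mu_i\theta_i\le1$. The right inequality then gives $\|y\|^2\le\kappa\theta^{-1}\|y_R\|^2\le\kappa\theta^{-1}\epsilon^2\|y\|^2$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Let $R$ be a row basis. If $\|y_R\|\le\epsilon\|y\|$ for all $y$ in a $t$-dimensional subspace of $\range(A)$, then $\st(R)\ge t/\epsilon^2$.
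\end{lemma}
\begin{proof}
Since $A_R$ and $A$ have the same row space, $AA_R^\dagger y_R=y$ for every $y\in\range(A)$. Hence $AA_R^\dagger$ has at least $t$ singular values that are at least $1/\epsilon$.
\end{proof}

\section{Tools from random matrix theory}

We need two standard facts \cite[Section II]{DS}. First, an $a\times p$ Gaussian matrix $\Gamma$ with $a\ge p$ satisfies
\[
\sqrt a-\sqrt p\le\mathbb{E}\,\sigma_{\min}(\Gamma)\le\mathbb{E}\,\sigma_{\max}(\Gamma)\le\sqrt a+\sqrt p .
\]
Second, a function of $\Gamma$ that is $1$-Lipschitz in the Frobenius norm exceeds its mean by $\tau$ with probability at most $\exp(-\tau^2/2)$. The usual subspace embedding estimates fail too often for our union bounds. We obtain a much smaller failure probability by discarding a few directions.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be an $a\times p$ Gaussian matrix, and let $r\ge p$ and $\nu\ge1$ be integers. Each of the following statements holds with probability at least $1-\exp(-\nu r/8)$.
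\begin{enumerate}
\item[(a)] If $a\ge r$, then $\|\Gamma v\|\le3\sqrt a\,\|v\|$ on a subspace of codimension at most $\nu-1$.
\item[(b)] If $a\ge4r$, then $\|\Gamma v\|\ge\frac14\sqrt a\,\|v\|$ on a subspace of codimension at most $\nu-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\nu>p$ the zero subspace will do, so let $\nu\le p$. Let $F_+$ and $F_-$ be the maximum and the minimum of $\|\Gamma P\|_F$ over orthogonal projectors $P$ of rank $\nu$. Both are $1$-Lipschitz. Their squares are the sums of the $\nu$ largest and of the $\nu$ smallest squared singular values.

In case (a), $\mathbb{E}F_+\le2\sqrt{\nu a}$. Thus $F_+\le3\sqrt{\nu a}$, and hence $\sigma_\nu\le3\sqrt a$, except with probability $\exp(-\nu a/2)$. In case (b), $\mathbb{E}F_-\ge\frac12\sqrt{\nu a}$. Thus $F_-\ge\frac14\sqrt{\nu a}$, and hence $\sigma_{p-\nu+1}\ge\frac14\sqrt a$, except with probability $\exp(-\nu a/32)$. In both cases take the span of the corresponding right singular vectors.
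\end{proof}

\begin{lemma}\label{lem:angles}
Let $K$ be a random subspace of $\R^N$ of dimension $p\le r$, let $G\subseteq\R^N$ be a fixed subspace, and let $\nu\ge1$ be an integer. In each case below, with probability at least $1-2\exp(-\nu r/8)$, the stated inequality holds for all $y$ in a subspace of $K$ of codimension at most $2(\nu-1)$.
\begin{enumerate}
\item[(a)] If $\dim G\ge\max\{4r,N/4\}$, then $\|P_Gy\|\ge\|y\|/24$.
\item[(b)] If $\dim G=r$ and $N\ge4r$, then $\|P_Gy\|\le12\sqrt{r/N}\,\|y\|$.
\end{enumerate}
The same conclusions hold if $K$ is fixed and $G$ is random.
\end{lemma}
\begin{proof}
Write $K=\range(\Gamma)$ for an $N\times p$ Gaussian matrix $\Gamma$. In an orthonormal basis of $G$, the matrix $P_G\Gamma$ is Gaussian as well. For (a), apply Lemma \ref{lem:gauss}(b) to $P_G\Gamma$ and Lemma \ref{lem:gauss}(a) to $\Gamma$, and intersect the two subspaces. For (b), exchange the roles of the two matrices. The last claim follows from rotation invariance.
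\end{proof}

\section{Compositions of random rotations}

Throughout this section $h$ is a sufficiently large integer, and
\[
b=2^h,\qquad\rho=2^{10},\qquad n=\rho b^{2h}.
\]
Consider the complete tree of height $h$ in which every internal node has $b^2$ children. The leaves are at level $0$ and the root is at level $h$. Each leaf owns $\rho$ of the coordinates in $[n]$. A node $u$ at level $j$ owns the set $I_u$ of the coordinates of the leaves below it, so that $|I_u|=n_j:=\rho b^{2j}$. We set
\[
r_j=\rho b^j,\qquad q_j=b^2r_{j-1}=br_j,\qquad s_j=\frac{q_j-r_j}2\ \ (1\le j<h),\qquad s_h=\frac{q_h}2 .
\]
The relation that makes the union bounds work is $r_j^2=\rho n_j$. Every internal node $u$ at level $j$ carries an independent random orthogonal matrix $O_u$ of order $q_j$. The transform is listed in Algorithm \ref{alg:tree}.

\begin{algorithm}[htb]
\caption{A tree of rotations.}\label{alg:tree}
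\begin{algorithmic}[1]
\Require Vector $x\in\R^n$ and the matrices $O_u$.
\Ensure Vectors $f_u(x)$ and $z_u(x)$ for all internal nodes $u$.
\State For every leaf $u$, set $p_u(x)=x_{I_u}$.
\For{$j=1,\dots,h$ and every node $u$ at level $j$}
\State Let $y_u(x)\in\R^{q_j}$ be the concatenation of $p_c(x)$ over the children $c$ of $u$.
\State If $j<h$, split $O_uy_u(x)$ into $f_u(x),z_u(x)\in\R^{s_j}$ and $p_u(x)\in\R^{r_j}$.
\State If $j=h$, split $O_uy_u(x)$ into $f_u(x),z_u(x)\in\R^{s_h}$.
\EndFor
\end{algorithmic}
\end{algorithm}

The map from $x$ to all the vectors $f_u(x),z_u(x)$ is orthogonal. Let $U\in\R^{n\times n/2}$ be the matrix for which $U^\top x$ is the concatenation of the $f_u(x)$. It has orthonormal columns, and
\[
\range(U)=\{x:\ z_u(x)=0\text{ for all internal }u\}.
\]
We write $F_u,Z_u,\Pi_u\subseteq\R^{q_j}$ for the spans of the rows of $O_u$ that produce $f_u,z_u,p_u$, respectively.

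\subsection{Witnesses}
Fix $S\subseteq[n]$. For a node $u$ other than the root, define
\begin{align*}
\cA_u&=\{x\text{ supported on }I_u\cap S:\ f_{u'}(x)=0\text{ for all internal }u'\text{ in the subtree of }u\},\\
\cB_u&=\{x\text{ supported on }I_u\setminus S:\ z_{u'}(x)=0\text{ for all internal }u'\text{ in the subtree of }u\}.
\end{align*}
The subtree includes $u$ itself. These spaces depend only on $S\cap I_u$ and on the rotations in that subtree. We call $u$ \emph{regular} if $p_{u'}$ is injective on both $\cA_{u'}$ and $\cB_{u'}$ for every node $u'$ in its subtree.

\begin{lemma}\label{lem:regular}
If $U_S$ is square and invertible, then every node other than the root is regular. If $u$ is a regular node at level $j$, then $V_u=p_u(\cA_u)$ and $W_u=p_u(\cB_u)$ are orthogonal complements in $\R^{r_j}$.
\end{lemma}
\begin{proof}
Suppose that $x$ is supported on $I_u$ and $p_u(x)=0$. Then every node outside the subtree of $u$ receives the zero vector. If $x\in\cB_u$, it follows that $x\in\range(U)$ and $x_S=0$. If $x\in\cA_u$, it follows that $U_S^\top x_S=U^\top x=0$. When $U_S$ is invertible, $x=0$ in both cases.

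For $x\in\cA_u$ and $x'\in\cB_u$, the supports are disjoint. The transform in the subtree is orthogonal, so $0=\langle x,x'\rangle=\langle p_u(x),p_u(x')\rangle$. Each of $\cA_u,\cB_u$ is defined by $(n_j-r_j)/2$ linear equations, and therefore $\dim\cA_u+\dim\cB_u\ge r_j$. The injectivity of $p_u$ completes the proof.
\end{proof}

For a regular node $u$, let $\alpha_u:V_u\to\cA_u$ and $\beta_u:W_u\to\cB_u$ be the inverses of the two restrictions of $p_u$.

\begin{definition}
A regular node $u$ at level $j$ is \emph{expanding} if each of $\alpha_u$ and $\beta_u$ has at most $r_j/16$ singular values smaller than $g_j:=(\sqrt b/408)^j$.
\end{definition}

Leaves are regular and expanding, since for a leaf both maps are isometries.

Suppose now that all the children $c$ of a node $u$ at level $j$ are regular and expanding. We use the following notation in the next two lemmas:
\[
V=\bigoplus_cV_c,\qquad W=\bigoplus_cW_c,\qquad\alpha=\bigoplus_c\alpha_c,\qquad\beta=\bigoplus_c\beta_c .
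\]
Then $V$ and $W$ are orthogonal complements in $\R^{q_j}$, and $y_u(\alpha v)=v$, $y_u(\beta w)=w$. Let $G\subseteq V$ and $H\subseteq W$ be spanned by the right singular vectors of $\alpha$ and $\beta$, respectively, with singular values at least $g_{j-1}$. Both have codimension at most $b^2r_{j-1}/16=q_j/16$. None of these objects depends on $O_u$.

\subsection{Growth from one level to the next}

\begin{lemma}\label{lem:growth}
Fix $S$ and a node $u$ at level $j$, where $1\le j<h$. Condition on the rotations strictly below $u$, and suppose that the children of $u$ are regular and expanding. Then the probability that $u$ is regular but not expanding is at most $8\exp(-r_j^2/512)$.
\end{lemma}
\begin{proof}
We omit the index $j$ and put $g=g_{j-1}$. Observe that $\cA_u=\alpha(V\cap F_u^\perp)$ and $\cB_u=\beta(W\cap Z_u^\perp)$. If $V$ or $W$ has dimension larger than $s+r$, then one of these spaces has dimension larger than $r$, and $u$ is not regular. Since $\dim V+\dim W=2s+r$, we may assume that $s\le\dim V,\dim W\le s+r$.

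The space $K=V\cap F_u^\perp$ almost surely has dimension $\dim V-s\le r$. Its distribution is invariant under rotations of $V$, so it is a random subspace of $V$. For $b\ge16$ we have $\dim G\ge s-q/16\ge q/4\ge4r$. We apply Lemma \ref{lem:angles}(a) inside $V$, with $\nu=r/64$. Except with probability $2\exp(-r^2/512)$,
\begin{equation}\label{eq:lower}
\|\alpha y\|\ge g\|P_Gy\|\ge\frac g{24}\|y\|
\end{equation}
on a subspace of $K$ of codimension at most $r/32$.

Next we condition on $F_u$. Then $K$ is a fixed subspace of $F_u^\perp$, and $\Pi_u$ is a random $r$-dimensional subspace of $F_u^\perp$. Here $\dim F_u^\perp=s+r\ge q/2$. By Lemma \ref{lem:angles}(b) with the same $\nu$, except with probability $2\exp(-r^2/512)$,
\begin{equation}\label{eq:upper}
\|p_u(\alpha y)\|=\|P_{\Pi_u}y\|\le12\sqrt{2r/q}\,\|y\|\le\frac{17}{\sqrt b}\|y\|
\end{equation}
on a subspace of $K$ of codimension at most $r/32$.

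Combining \eqref{eq:lower} and \eqref{eq:upper}, we obtain $\|x\|\ge g_j\|p_u(x)\|$ on a subspace of $\cA_u$ of codimension at most $r/16$. If $u$ is regular, then $\alpha_u$ has at most $r/16$ singular values below $g_j$. The argument for $\beta_u$ is the same, with $W,H,Z_u$ in place of $V,G,F_u$.
\end{proof}

\subsection{The root}
At the root the growth of $\alpha$ and the growth of $\beta$ multiply. Define
\begin{equation}\label{eq:params}
t=\frac{q_h}{32}=32\,b^{h+1},\qquad\delta=\frac{24}{g_{h-1}^2}=24\Bigl(\frac{408^2}b\Bigr)^{h-1}.
\end{equation}
Note that $t\le n$ and $\delta\ge1/n$.

\begin{lemma}\label{lem:root}
Fix $S$ with $|S|=n/2$. Condition on the rotations below the root, and suppose that the children of the root are regular and expanding. With probability at least $1-2\exp(-b^2n/8)$, either $U_S$ is singular, or $\|x_S\|\le\delta\|x\|$ on a $t$-dimensional subspace of $\range(U)$.
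\end{lemma}
\begin{proof}
Write $s=s_h$ and $g=g_{h-1}$, and let $y(x)$, $F$, $Z$ refer to the root. If $\dim V>s$, there is a nonzero $v\in V\cap F^\perp$, and $\alpha v$ is a nonzero vector in $\ker U^\top$ that is supported on $S$. If $\dim W>s$, we similarly find a nonzero vector in $\range(U)$ that vanishes on $S$. In both cases $U_S$ is singular, so we may assume that $\dim V=\dim W=s$. Recall that $G$ and $H$ have codimension at most $s/8$.

Let $X$ be the space of all $x$ with $z_u(x)=0$ at every internal node other than the root. It has dimension $n/2+s$. For $x\in X$ and $v\in V$, orthogonality of the transform below the root gives $\langle\alpha v,x\rangle=\langle v,y(x)\rangle$. Viewing $\alpha$ as a map into $\R^S$, this says that
\begin{equation}\label{eq:adjoint}
P_Vy(x)=\alpha^\top x_S\qquad(x\in X).
\end{equation}
The map $x\mapsto(x_S,P_Wy(x))$ from $X$ to $\R^S\times W$ is injective, because any $x\in X$ with $x_S=0$ has the form $\beta w$ with $w=y(x)\in W$. By counting dimensions, the map is bijective.

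Choose a subspace $V'\subseteq G$ of dimension $r:=s/8$. For $v\in V'$ let $\xi(v)=\alpha(\alpha^\top\alpha)^{-1}v$. Then $\alpha^\top\xi(v)=v$ and $\|\xi(v)\|\le\|v\|/g$. Let $Jv$ be the unique element of $X$ with $(Jv)_S=\xi(v)$ and $P_Wy(Jv)=0$. The map $J$ is linear, and $y(Jv)=v$ by \eqref{eq:adjoint}. For $v\in V'$ and $w\in W$, the vector
\[
x(v,w)=Jv+\beta w\in X
\]
therefore satisfies
\begin{equation}\label{eq:small}
y(x(v,w))=v+w,\qquad\|x(v,w)_S\|\le\|v\|/g .
\end{equation}

We must rule out cancellation between $Jv$ and $\beta w$. Let $H'$ consist of the vectors in $H$ that are orthogonal to $\beta^\dagger JV'$. Then $\dim H'\ge3s/4$. Since $\|P_H\beta^\dagger\|\le1/g$ and $\beta^\dagger\beta$ is the identity on $W$,
\begin{equation}\label{eq:large}
\|x(v,w)\|\ge g\,\|P_{H'}\beta^\dagger x(v,w)\|=g\,\|P_{H'}w\| .
\end{equation}

So far we have not used the rotation at the root. The space $K=(V'\oplus W)\cap Z^\perp$ almost surely has dimension $r$, and it is a random subspace of $V'\oplus W$. The latter has dimension $9s/8$, so Lemma \ref{lem:angles}(a) applies to $H'$. We take $\nu=r/4$. Except with probability
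\[
2\exp(-r^2/32)=2\exp(-q_h^2/8192)=2\exp(-b^2n/8),
\]
there is a subspace $K'\subseteq K$ of dimension $r/2=t$ on which $\|P_{H'}w\|\ge\|v+w\|/24\ge\|v\|/24$.

For $v+w\in K'$, the vector $x=x(v,w)$ lies in $X$ and has $y(x)\in Z^\perp$, so it belongs to $\range(U)$. By \eqref{eq:small} the map $v+w\mapsto x$ is injective. Finally, \eqref{eq:small} and \eqref{eq:large} give $\|x_S\|\le24\|x\|/g^2$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:dense}
For all sufficiently large $h$, the rotations can be chosen so that:
\begin{enumerate}
\item[(a)] every row of $U$ has norm at least $1/24$;
\item[(b)] whenever $U_S$ is square and invertible, $\|U_Sf\|\le\delta\|f\|$ for all $f$ in some $t$-dimensional subspace.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $i\in I_u$, where $u$ is at level $1$. Then $\|U^\top e_i\|\ge\|f_u(e_i)\|$, which is the length of the projection of a fixed unit vector onto the random subspace $F_u$. We apply Lemma \ref{lem:angles}(a) with $p=\nu=1$ and $r=r_1$. It follows that (a) fails with probability at most $2n\exp(-128b)$.

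For a node $u$ at level $j$, the event in Lemma \ref{lem:growth} depends on $S$ only through $S\cap I_u$. The probability that it occurs for some $S$ is therefore at most
\[
8\cdot2^{n_j}\exp(-r_j^2/512)=8\cdot2^{n_j}\exp(-2n_j)\le8\exp(-n_1).
\]
There are fewer than $n$ internal nodes. The conclusion of Lemma \ref{lem:root} fails for some $S$ with probability at most $2^{n+1}\exp(-b^2n/8)$. Since $n=2^{10+2h^2}$ and $b=2^h$, the sum of all these probabilities tends to zero as $h\to\infty$.

Fix an outcome in which none of the failures occurs, and let $U_S$ be invertible. By Lemma \ref{lem:regular}, all nodes below the root are regular. By induction on the level, they are all expanding. Lemma \ref{lem:root} now gives (b), because $U$ is an isometry.
\end{proof}

\section{Lower bounds for sparse matrices}

We fix $U$ as in Theorem \ref{thm:dense} and turn its circuit into a sparse system of equations.

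\subsection{A sparse realization}
The vector $Uf$ is computed from the root to the leaves. At each internal node one applies $O_u^\top$ to $(f_u,0,p_u)$, or to $(f_u,0)$ at the root, and passes the blocks of the result to the children. Truncate every entry of every $O_u$ toward zero to the form $\pm\sum_{a=1}^\ell\epsilon_a2^{-a}$, with $\epsilon_a\in\{0,1\}$ and $\ell=4\log_2n$. Let $\tilde U$ be the resulting map. The original computation is a product of $h$ orthogonal layers, and each layer changes by at most $n2^{-\ell}=n^{-3}$ in norm. Hence
\begin{equation}\label{eq:round}
\|\tilde U-U\|\le(1+n^{-3})^h-1\le n^{-2}.
\end{equation}

\begin{definition}\label{def:real}
A \emph{realization} is a pair of matrices $(C,D)$ with the same number of columns such that $D(\ker C)=\range(\tilde U)$ and, for every row $i$ of $C$, there is a vector $\phi_i$ with $C\phi_i=e_i$ and $\|D\phi_i\|\le2$.
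\end{definition}

\begin{lemma}\label{lem:circuit}
There is a realization in which $C$ is an integer matrix with $M=\mathcal{O}(h^3b^2n)$ rows and $M+n/2$ columns, and $D$ consists of $n$ distinct rows of the identity. Every row of $C$ has $1$-norm at most $3$ and entries of magnitude at most $2$. Every column of $\binom CD$ has at most three nonzeros and $1$-norm at most $4$.
\end{lemma}
\begin{proof}
The columns correspond to variables. We start with the $n/2$ entries of $f$, and each equation defines one new variable from earlier ones.

Consider a node at level $j$. For each of its input variables $v$, introduce a chain of $q_j$ copies $c_1=v$, $c_2=c_1,\dots$, one for each output of the node. For each copy $c$, introduce a chain of $\ell$ halves, $2c^{(1)}=c$, $2c^{(2)}=c^{(1)},\dots$. Each output is then computed by a running sum. The sum begins with an equation $\sigma=0$, and it has one equation $\sigma'=\sigma\pm c^{(a)}$ for each nonzero bit of the truncated coefficients. The final sums are the inputs $p_c$ of the children. At level $1$ they are the entries of $\tilde Uf$, and these are the variables selected by $D$.

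A node at level $j$ uses at most $(2\ell+2)q_j^2$ equations. There are $b^{2(h-j)}$ such nodes, and $b^{2(h-j)}q_j^2=\rho b^2n$. As $\ell=\mathcal{O}(h^2)$, the bound on $M$ follows. A copy or a half appears in its own equation and in at most two others. Every other variable appears in at most two rows of $\binom CD$. The only coefficient of magnitude $2$ is that of a half in its own equation. This proves the sparsity claims, and $D(\ker C)=\range(\tilde U)$ holds by construction.

To obtain $\phi_i$, set $f=0$ and solve the equations in order, with residual $1$ in equation $i$ and residual $0$ elsewhere. If $i$ defines a copy, the output of its node is, up to sign, part of a column of the truncated $O_u^\top$. Otherwise the output has at most one nonzero entry, of magnitude at most $1$. In either case its norm is at most $1$. The remaining layers multiply this by at most $(1+n^{-3})^h\le2$.
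\end{proof}

\subsection{From realizations to preconditioners}

\begin{lemma}\label{lem:transfer}
Let $(C,D)$ be a realization in which $C$ has $M$ rows, and let $A=\binom{2n^2C}D$. Then $A$ has rank $d_h=M+n/2$, and:
\begin{enumerate}
\item[(a)] any weights that satisfy \eqref{eq:kappa} and have fewer than $d_h+t$ nonzeros have $\kappa\ge10^{-4}\delta^{-2}$;
\item[(b)] every row basis has total stretch at least $t/(16\delta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the first $M$ rows heavy and the last $n$ rows light. The range of $A$ is spanned by the vectors
\[
y^{(i)}=\bigl(e_i,\ D\phi_i/(2n^2)\bigr)\quad(i\in[M]),\qquad y[f]=(0,\ \tilde Uf)\quad(f\in\R^{n/2}).
\]
By \eqref{eq:round}, $\|y[f]\|\ge\|f\|/2$, and the formula for the rank follows.

We first bound the leverage scores. The vector $y^{(i)}$ shows that heavy row $i$ has leverage score at least $1/2$. For light row $i$ take $f=U^\top e_i$, so that $\|f\|\ge1/24$. By \eqref{eq:round}, for large $h$,
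\[
\frac{(\tilde Uf)_i}{\|\tilde Uf\|}\ge\frac{\|f\|-n^{-2}}{1+n^{-2}}\ge\frac1{25}.
\]
Hence all leverage scores are at least $1/625$.

Let $R$ be a set of rows, and let $S\subseteq[n]$ index its light rows. We distinguish three cases.

\emph{Case 1: $R$ omits a heavy row $i$.} Then $y=y^{(i)}$ satisfies $\|y_R\|\le n^{-2}\|y\|$.

\emph{Case 2: $R$ contains all heavy rows and $U_S$ has rank less than $n/2$.} Choose $f\neq0$ with $U_Sf=0$. Then $y=y[f]$ satisfies $\|y_R\|\le2n^{-2}\|y\|$.

\emph{Case 3: $R$ contains all heavy rows and $U_S$ has rank $n/2$.} Choose $S_0\subseteq S$ with $U_{S_0}$ square and invertible, and let $E$ be the $t$-dimensional subspace given by Theorem \ref{thm:dense}(b) for $S_0$. For every $f\in E$ with $U_{S\setminus S_0}f=0$, the vector $y=y[f]$ satisfies
\[
\|y_R\|\le(\delta+n^{-2})\|f\|\le4\delta\|y\| .
\]

For (a), let $R$ be the support of the weights. In Case 3 we have $|S\setminus S_0|<t$, so a nonzero $f$ as above exists. Thus in every case some nonzero $y\in\range(A)$ has $\|y_R\|\le4\delta\|y\|$, and Lemma \ref{lem:weights} gives $\kappa\ge1/(625\cdot16\delta^2)$.

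For (b), let $R$ be a row basis and apply Lemma \ref{lem:stretch}. In Cases 1 and 2 we get $\st(R)\ge n^4/4\ge t/(16\delta^2)$. In Case 3 we have $S=S_0$, so all of $E$ is available and $\st(R)\ge t/(16\delta^2)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\mathcal S_d$ be the class of integer matrices with $d$ columns, rank $d$, at most $2d$ rows, entries of magnitude at most $16d^2$, and at most three nonzeros in each row and in each column.
\begin{enumerate}
\item[(a)] For all integers $k\ge2$ and $d\ge k^2$, some $A\in\mathcal S_d$ has
\[
\kappa_k(A)\ge k^2\exp\bigl(-c\sqrt{\log k}\bigr).
\]
\item[(b)] For every $d\ge2$ there is an $A\in\mathcal S_d$ all of whose row bases $R$ satisfy
\[
\st(R)\ge d^{3/2}\exp\bigl(-c\sqrt{\log d}\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
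For bounded $k$ in (a), and bounded $d$ in (b), the identity matrix suffices once $c$ is large enough.

Let $A_h\in\mathcal S_{d_h}$ be the matrix given by Lemmas \ref{lem:circuit} and \ref{lem:transfer}, and put $\lambda=b^h=2^{h^2}$. By \eqref{eq:params} and the bound $n/2\le d_h=\mathcal{O}(h^3b^2n)$, there is a constant $c_1$ such that
\begin{equation}\label{eq:asymp}
t/\lambda,\qquad\delta\lambda,\qquad d_h/\lambda^2\qquad\text{all lie in }[\exp(-c_1h),\exp(c_1h)].
\end{equation}

For (a), take the largest $h$ with $8\lambda\exp(2c_1h)\le k$. Then $h\le\sqrt{\log_2k}$, and maximality gives $\lambda\ge k\exp(-\mathcal{O}(h))$. By \eqref{eq:asymp}, $d_h\le k^2\le d$ and $4d_h/t<k$. Let $A$ be block diagonal, with $N=\lfloor d/d_h\rfloor$ copies of $A_h$ and an identity block of order $d-Nd_h$. Then $A\in\mathcal S_d$.

Weights that satisfy \eqref{eq:kappa} for $A$ also satisfy it for each block. In particular, they use at least as many rows of each block as its rank. The total number of additional rows is at most
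\[
\lceil d/k\rceil\le2d/k\le4Nd_h/k<Nt ,
\]
so some copy of $A_h$ receives fewer than $t$ of them. Lemma \ref{lem:transfer}(a) gives $\kappa\ge10^{-4}\delta^{-2}\ge k^2\exp(-\mathcal{O}(h))$.

For (b), take the largest $h$ with $\lambda^2\exp(c_1h)\le d$. Then $d_h\le d$, $h\le\sqrt{\log_2d}$ and $\lambda^2\ge d\exp(-\mathcal{O}(h))$. Pad one copy of $A_h$ with an identity block. Every row basis restricts to a row basis of $A_h$. By Lemma \ref{lem:transfer}(b) and \eqref{eq:asymp}, its total stretch is at least $\lambda^3\exp(-\mathcal{O}(h))$.
\end{proof}

\section{Simplicial complexes}

The \emph{weighted coboundary matrix} of a two-dimensional simplicial complex has a column for each oriented edge and a row for each oriented triangle. The row holds the signed boundary of the triangle, multiplied by a positive number. Its Gram matrix $A^\top A$ is the up-Laplacian on edges, and its row bases are the two-dimensional analogues of spanning trees; cf.\ \cite{Kalai}. The entries in each row now have equal magnitude, as they do for graphs.

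\begin{theorem}\label{thm:complex}
Theorem \ref{thm:main} remains true if $\mathcal S_d$ is replaced by the class of weighted coboundary matrices of rank $d$ of two-dimensional simplicial complexes that have at most $2d$ triangles and at most four triangles on each edge.
\end{theorem}
\begin{proof}
We convert the pair $(C,D)$ of Lemma \ref{lem:circuit} into a complex. Take a base vertex $o$. For each variable $v$, add two vertices and three edges that form an oriented cycle $\gamma_v$ through $o$.

For an equation $\sum_vc_vv=0$, concatenate the cycles $\gamma_v$, traversing each one $|c_v|$ times in the direction given by the sign of $c_v$. This gives a closed walk $w_0,\dots,w_{L-1}$ with $3\le L\le9$. Add new vertices $u_0,\dots,u_{L-1},o'$ and, with indices modulo $L$, the $3L$ triangles
\[
\{w_i,w_{i+1},u_i\},\qquad\{w_{i+1},u_i,u_{i+1}\},\qquad\{u_i,u_{i+1},o'\}.
\]
They form a triangulated disc whose boundary is attached along the walk. Since $w_i\ne w_{i+1}$, its triangles and its interior edges are all distinct, and they belong to no other disc. Orient these triangles coherently with the walk.

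Let $C'$ be the coboundary matrix of the triangles in all the discs. It has at most $27M$ rows. Next, fill in the cycle $\gamma_v$ of each of the $n$ variables selected by $D$ with one triangle, and let $D'$ be the coboundary matrix of these $n$ triangles. By the bound on the column $1$-norms in Lemma \ref{lem:circuit}, each edge lies in at most four triangles.

We use the following elementary property of a triangulated disc. Suppose that values are prescribed on its boundary edges and on its triangles. Then the interior edges can be given values that produce the prescribed coboundary if and only if the sum over the triangles equals the sum along the boundary. Indeed, the interior edges make the triangles into a connected graph, and they can carry a flow between the triangles with any net outflows that add up to zero.

Given values on the edges, assign to each variable $v$ the sum along $\gamma_v$. By the property just stated, this map takes $\ker C'$ onto $\ker C$. It follows that $D'(\ker C')=\range(\tilde U)$.

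Now consider a triangle in the disc of equation $i$. Choose values on the cycles whose sums are the entries of $\phi_i$. By the same property, they extend so that the coboundary is $1$ on this triangle and $0$ on all other triangles of all the discs. The image of this extension under $D'$ is $D\phi_i$.

Therefore $(C',D')$ is a realization, and Lemma \ref{lem:transfer} applies. The rank is still $\mathcal{O}(h^3b^2n)$, so \eqref{eq:asymp} holds, and the number of triangles is at most twice the rank. The proof of Theorem \ref{thm:main} now goes through with disjoint unions in place of block diagonal matrices, and isolated triangles in place of identity blocks.
\end{proof}

\section{Related work}

Low-stretch spanning trees were introduced by Alon, Karp, Peleg and West \cite{AKPW}, and ultrasparsifiers by Spielman and Teng \cite{ST}. Kolla, Makarychev, Saberi and Teng \cite{KMST} combined low-stretch trees with the barrier method of \cite{BSS} to obtain nearly optimal ultrasparsifiers for graphs. The closest work to ours is that of Jambulapati and Sidford \cite{JS}, who studied ultrasparsifiers of general sums of rank-one matrices, with condition number quadratic in $k$, and obtained better bounds for graphs. Theorem \ref{thm:main} shows that the quadratic bound cannot be improved by a power of $k$, even for very sparse rank-one terms. Lower bounds for spectral sparsification of graphs are studied in \cite{SrT}. The algebraic framework for preconditioning with subsets of rows is support theory \cite{BH}.

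Kyng and Zhang \cite{KZ} showed that several classes of structured linear systems are as hard to solve as general sparse systems. Ding, Kyng, Probst Gutenberg and Zhang \cite{DKPZ} did the same for two-dimensional complexes. We owe to these reductions the ideas of writing arithmetic as short equations and of representing equations by triangulated surfaces. Their conclusions are statements of relative complexity, while our bounds on preconditioners are unconditional. Nearly linear time solvers are known for special complexes in $\R^3$ \cite{CFMNPW}. Dotterrer, Guth and Kahle \cite{DGK} constructed complexes in which every cycle has many triangles. This bounds the supports of fundamental cycles, but it does not by itself bound their Euclidean norms, since real coefficients can be small.

Selecting a well conditioned set of rows is also the task of rank revealing factorizations and subset selection \cite{GE,AB}. For exactly $d$ rows of a real $m\times d$ matrix with orthonormal columns, Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} conjectured that some submatrix has an inverse of norm at most $\sqrt m$. The case of two columns was recently proved in \cite{SP}. Our examples are consistent with the conjecture.

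Two further ideas in our proof have earlier sources. Szarek \cite{Szarek} used large deviation estimates for many singular values of a Gaussian matrix to overcome very large union bounds. The spaces $\cA_u$ and $\cB_u$ are vector-valued versions of the positive and negative witnesses of span programs, whose sizes multiply under composition \cite{RS}.

\section{Conclusions}

We have shown that the best condition number attainable with $d+d/k$ reweighted rows is $k^{2-o(1)}$ in the worst case, for all $k\le\sqrt d$. This holds for matrices with three nonzeros in each row and column, and for two-dimensional complexes. In both classes the average stretch of every row basis can be $d^{1/2-o(1)}$. Hence neither the almost linear ultrasparsifier tradeoff of graphs nor low-stretch spanning trees extend to these settings.

Some questions remain. We do not know whether the factor $\exp(-\mathcal{O}(\sqrt{\log k}))$ can be replaced by a constant for sparse matrices. For $k>\sqrt d$ our construction gives only $d^{1-o(1)}$, and this range is tied to the conjecture of \cite{GTZ}. Finally, the exponent $3/2$ for the total stretch is a lower bound only, and it would be interesting to close the gap to the general upper bound $\mathcal{O}(d^2)$.

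\end{document}
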